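\documentclass[10pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\cut}{\mathrm{cut}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Geometric entanglement of random tensor network states}
\author{Claude}
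\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the injective norm, and hence the geometric entanglement, of a Gaussian tensor network state on an arbitrary graph with a physical leg at each vertex. Its order of magnitude is given by an optimization over partitions of the graph. When one partition dominates, the leading constant is a product of spin-glass ground state energies. For periodic matrix product states, whose injective norm had been studied numerically, we obtain the exact asymptotics for every growth rate of the bond dimension, including the window of a phase transition.
\end{abstract}

\maketitle

\section{Introduction}

This paper computes how well a random tensor network state can be approximated by a product state. We first describe the model. Let $\K$ be $\R$ or $\C$, and let $V$ be a set of $n$ vertices. Each pair $e=\{u,v\}$ of distinct vertices has a \emph{bond dimension} $q_e\ge1$, with $q_e=1$ meaning that there is no edge. We set $H_v=\bigotimes_{e\ni v}\K^{q_e}$. Let $T_v\in\K^d\otimes H_v$, $v\in V$, be independent tensors with independent standard Gaussian entries (in the complex case, $\E|g|^2=1$). For $x_v\in\K^d$, let $T_v(x_v)\in H_v$ be the contraction of $T_v$ with $x_v$. The \emph{random tensor network state} is the tensor $\psi\in(\K^d)^{\otimes V}$ given, as a multilinear form in $x=(x_v)_{v\in V}$, by
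\begin{equation}\label{e.psi}
\psi(x)=\prod_e q_e^{-1/2}\sum_{(i_e)}\ \prod_{v\in V}T_v(x_v)_{(i_e)_{e\ni v}},
\end{equation}
where each $i_e$ ranges over $\{1,\dots,q_e\}$. Writing $|\cdot|$ for the Euclidean norm, the \emph{injective norm} and the \emph{geometric entanglement} of $\psi$ are
\[
\|\psi\|=\sup_{|x_v|=1}|\psi(x)|,\qquad \mathcal E(\psi)=-\log\frac{\|\psi\|^2}{|\psi|^2}.
\]
Throughout, $V$ is fixed, $d$ tends to infinity, and the $q_e$ may depend on $d$ in any way.

For a partition $\cP$ of $V$, let $|\cP|$ be its number of blocks and $\cut(\cP)$ the set of pairs that meet two different blocks. We define
\begin{equation}\label{e.w}
w(\cP)=d^{|\cP|/2}\prod_{e\in\cut(\cP)}q_e^{-1/2},\qquad w_*=\max_\cP w(\cP).
\end{equation}
A partition $\cP_*$ is \textbf{dominant} if $w(\cP)=o(w(\cP_*))$ for every $\cP\ne\cP_*$.

The constants in our results come from spherical spin glasses. For a polynomial $\xi$ with nonnegative coefficients and $\xi(0)=0$, let
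\begin{equation}\label{e.GS}
\GS(\xi)=\frac12\inf_\phi\Big\{\xi'(0)\phi(0)+\int_0^1\Big(\xi''(r)\phi(r)+\frac1{\phi(r)}\Big)\,\mathrm dr\Big\},
\end{equation}
where $\phi$ ranges over the positive, nonincreasing, concave $C^1$ functions on $[0,1]$. By \cite{CS,JT}, this is the limiting ground state energy per spin of the spherical model with covariance function $\xi$. For $k\ge1$ and $t\in[0,1]$, we set
\begin{equation}\label{e.Lambda}
\xi_{k,t}(r)=\big(t^2+(1-t^2)r\big)^k-t^{2k},\qquad \Lambda_k(t)=\sqrt k\,\GS(\xi_{k,t}),\qquad \kappa_k=\Lambda_k(0).
\end{equation}
For example, $\kappa_1=1$, $\kappa_2=2$ and $\kappa_3\approx2.87$.

\begin{theorem}\label{t.main}
The following holds for $\K=\R$ and for $\K=\C$.
\begin{enumerate}
\item There is a constant $C$, depending only on $n$, such that
\[
C^{-1}w_*\le\E\|\psi\|\le Cw_*,\qquad \Var\|\psi\|\le Cw_*^2/d.
\]
Moreover, $|\psi|^2/d^n$ converges to $1$ in $L^2$.
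\item If $\cP_*$ is dominant, then $\|\psi\|/w_*$ converges in $L^2$ to $\prod_{B\in\cP_*}\kappa_{|B|}$. Consequently, with an error that vanishes in probability,
\begin{equation}\label{e.main}
\mathcal E(\psi)=\min_\cP\Big\{(n-|\cP|)\log d+\sum_{e\in\cut(\cP)}\log q_e\Big\}-2\sum_{B\in\cP_*}\log\kappa_{|B|}+o(1).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Phase diagram]\label{r.phases}
Fix a connected graph, give all its edges the bond dimension $q$, and let $\log d/\log q\to a\in(0,\infty)$. Lemma~\ref{l.phases} shows that a dominant partition exists for all but at most $n-1$ values of $a$. The one-block partition is dominant when $a$ is smaller than the \emph{strength} of the graph, $\min_{|\cP|\ge2}c(\cP)/(|\cP|-1)$, where $c(\cP)$ counts the edges between blocks. In this phase, $\psi$ has the same geometric entanglement as a Haar-distributed state, up to $o(1)$. Intermediate phases do occur. For two triangles joined by an edge, $\|\psi\|$ is asymptotic to $\kappa_6\sqrt d$ if $a<1$, to $\kappa_3^2\,d\,q^{-1/2}$ if $1<a<3/2$, and to $d^3q^{-7/2}$ if $a>3/2$.
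\end{remark}

When the graph is a cycle with bond dimension $q$, the state $\psi$ is the Gaussian \emph{matrix product state}
\begin{equation}\label{e.mps}
\psi(x)=q^{-n/2}\tr\big(A_1(x_1)\cdots A_n(x_n)\big),
\end{equation}
where $A_i(x_i)$ is $T_i(x_i)$ viewed as a $q\times q$ matrix. In this case we also treat the window in which no partition is dominant.

\begin{theorem}\label{t.mps}
Let $n\ge3$, let $\psi$ be given by \eqref{e.mps}, and assume that $d^{n-1}/q^n\to\gamma\in[0,\infty]$. Then, in $L^2$,
\begin{align*}
\|\psi\|/\sqrt d&\longrightarrow\kappa_n&&\text{if }\gamma=0,\\
\|\psi\|/\sqrt d&\longrightarrow L(\gamma):=\sup_{0\le t\le1}\big\{\sqrt\gamma\,t^n+\Lambda_n(t)\big\}&&\text{if }0<\gamma<\infty,\\
\|\psi\|/(d/q)^{n/2}&\longrightarrow1&&\text{if }\gamma=\infty.
\end{align*}
\end{theorem}

Thus a bond dimension $q\gg d^{1-1/n}$ is enough to reach the geometric entanglement of a Haar-distributed state, although $\psi$ has only $ndq^2$ parameters.

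As far as we know, these are the first exact asymptotics for the injective norm of random tensor network states on general graphs, or of random matrix product states with $n\ge3$ and growing bond dimension. Three cases are outside our scope: vertices without a physical leg, translation-invariant states built from copies of a single tensor, and, except for cycles, the leading constant when no partition is dominant.

The proof of Theorem~\ref{t.main} has three parts.

(1) For fixed $x$, the variable $\psi(x)$ is a Gaussian chaos. Lata\l a's moment inequality gives the order of magnitude $w_*$. We deduce bounds for networks in which some tensors are replaced by free test vectors.

(2) Two adjacent tensors can be replaced by a single Gaussian tensor, with an error governed by the partitions that separate them and by the size of their bond. The contraction of the two tensors need not be close to Gaussian by itself: the comparison uses the rest of the network. Repeating this step turns each block of $\cP_*$ into one vertex.

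(3) In the resulting network, the partition into singletons is dominant. A Chevet inequality with leading constant close to one then factorizes the norm over the vertices. Each factor is the ground state energy of a non-convex multi-species spin glass.

In the critical window of Theorem~\ref{t.mps}, step (2) fails because of a bounded number of large singular values. We isolate them and show that they act as a rank-one spike added to a Gaussian tensor.

\medskip

\noindent\textbf{Related works.} Geometric entanglement is a standard measure of multipartite entanglement \cite{WG}. For a single Gaussian tensor, Dartois and McKenna \cite{DM} proved the upper bound $\kappa_k\sqrt d$, to leading order, over $\R$ and $\C$. Bates and Sohn \cite{BS} proved the matching lower bound over $\R$. The ground state of a symmetric Gaussian tensor with a spike was computed in \cite{JLM}.

The closest work to ours is that of Fitter, Lancien and Nechita \cite{FLN}. They estimated the injective norm of Gaussian matrix product states numerically, with and without translation invariance, and made a conjecture on its behavior for large physical dimension. Theorem~\ref{t.mps} determines this behavior for the model without translation invariance.

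The bipartite entanglement of random tensor networks is described by minimal cuts \cite{CNZ,HNQ}. Cuts into several parts appear in the study of multipartite replica invariants \cite{GKS,PWW}. The optimization in \eqref{e.w} also rewards the number of blocks. It is the classical problem behind the strength and the principal partitions of a graph \cite{Cun,Nar}.

The upper bound in Theorem~\ref{t.main}(1) is a short consequence of Lata\l a's theorem \cite{Lat}; our main work concerns the constants. To identify them, we use the Hopf formula for non-convex spherical models \cite{CM}, the reduction to one species of \cite[Proposition~9.3]{CIM}, and, in the complex case, the formula for vector spin glasses of \cite{CHI}. The role of a few outliers in Theorem~\ref{t.mps} resembles the mechanism behind large deviations of traces of random matrices \cite{Aug}.

\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{s.tools} collects Gaussian inequalities, and Section~\ref{s.single} computes the constants for a single tensor. Section~\ref{s.order} proves the first part of Theorem~\ref{t.main}. Section~\ref{s.merge} contains the merging step, and Section~\ref{s.proof} completes the proof of Theorem~\ref{t.main}. Section~\ref{s.mps} proves Theorem~\ref{t.mps}.

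\section{Gaussian preliminaries}\label{s.tools}

We write $a\cdot b=\sum_ia_ib_i$, and $\langle a,b\rangle$ for the Hermitian product. If $g$ is standard Gaussian, then $\Re g\cdot a$ has variance $c_\K|a|^2$, where $c_\R=1$ and $c_\C=1/2$. For a matrix $M$, we denote by $\sigma_1(M)\ge\sigma_2(M)\ge\cdots$ its singular values, and by $\|M\|_F$, $\|M\|_4$, $\|M\|_\op$ their $\ell^2$, $\ell^4$, $\ell^\infty$ norms.

\subsubsection*{Nets} A product of $K$ unit spheres of $\K^d$ has a subset $\cN_\delta$, of cardinality at most $e^{C_\delta d}$, that approximates each factor within $\delta$. For every $K$-linear form $\varphi$, a telescoping sum gives
\begin{equation}\label{e.net}
(1-K\delta)\|\varphi\|\le\max_{x\in\cN_\delta}\Re\varphi(x)\le\|\varphi\|.
\end{equation}

\subsubsection*{Comparison} Let $(X_i)_{i\in I}$ and $(Y_i)_{i\in I}$ be finite centered Gaussian families, and let $b_i\in\R$. If $\E(X_i-X_j)^2\le\E(Y_i-Y_j)^2+\eta$ for all $i,j$, then
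\begin{equation}\label{e.SF}
\E\max_i(X_i+b_i)\le\E\max_i(Y_i+b_i)+\sqrt{\eta\log|I|}.
\end{equation}
For $\eta=0$, this is the Sudakov--Fernique inequality, see \cite{Cha}. The general case follows by adding independent noises of variance $\eta/2$ to the $Y_i$.

Write $\ell(\cY)=\E\sup_{y\in\cY}\Re g\cdot y$. Let $\cX$ be a set of unit vectors, let $\cY$ be a set of vectors of norm at most $b$, and let $T$ be a standard Gaussian tensor. Since
$|x\otimes y-x'\otimes y'|^2\le(1+\eps)b^2|x-x'|^2+(1+\eps^{-1})|y-y'|^2$,
we obtain the following form of Chevet's inequality \cite{Che}: for every $\eps>0$,
\begin{equation}\label{e.chevet}
\E\sup_{x\in\cX,\,y\in\cY}\Re T\cdot(x\otimes y)\le\sqrt{1+\eps}\;b\,\ell(\cX)+\sqrt{1+\eps^{-1}}\;\ell(\cY).
\end{equation}

\subsubsection*{Quadratic forms} Let $g_1',\dots,g_q'$ be independent standard Gaussian vectors, and set $Q(M)=q^{-1}\sum_i|Mg_i'|^2$. By \cite[Lemma~1]{LM}, for every $s>0$, with probability at least $1-2e^{-s}$,
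\begin{equation}\label{e.LM}
-2\sqrt{s/q}\,\|M\|_4^2\le Q(M)-\|M\|_F^2\le2\sqrt{s/q}\,\|M\|_4^2+\frac{2s}q\|M\|_\op^2.
\end{equation}
The operator norm appears only in the upper bound, and $\|M\|_4^2\le\|M\|_F\|M\|_\op$. If $g_1,\dots,g_q$ are further independent standard Gaussian vectors, then conditionally on $(g_i')$,
\begin{equation}\label{e.cond}
M\mapsto\Re q^{-1/2}\sum_{i=1}^qg_i\cdot Mg_i'
\end{equation}
is a centered Gaussian process whose increments have variance $c_\K Q(M-M')$.

\subsubsection*{Chaos} Let $A$ be a real $n$-linear form, and let $Z=A(g_1,\dots,g_n)$ for independent real standard Gaussian vectors. For a partition $\cP$ of the $n$ arguments, let $\|A\|_\cP$ be the injective norm of $A$ after the arguments in each block are grouped into one. Lata\l a's theorem \cite[Theorem~1]{Lat} states that, for every $m\ge2$,
\begin{equation}\label{e.latala}
\|Z\|_{L^m}\le C_n\sum_\cP m^{|\cP|/2}\|A\|_\cP.
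\end{equation}
The same bound holds for complex Gaussian vectors, by splitting them into real and imaginary parts. We also use hypercontractivity: $\|Z\|_{L^{m'}}\le(Cm'/m)^{n/2}\|Z\|_{L^m}$ for $m'\ge m\ge2$.

\section{Ground state of a single tensor}\label{s.single}

Let $G_k\in(\K^d)^{\otimes k}$ have independent standard Gaussian entries. By \eqref{e.net}, we have $\big\|\|G_k\|\big\|_{L^2}\le C\sqrt d$. For $t\in[0,1]^k$, we define
\[
m_d(t)=\E\sup\big\{\Re G_k(x):\ |x_i|=1\text{ and }\langle x_i,e_1\rangle=t_i\text{ for every }i\big\}.
\]

\begin{proposition}\label{p.single}
The limit of $m_d(t)/\sqrt d$ exists and does not depend on $\K$. It is at most $\Lambda_k(\bar t)$, where $\bar t=(t_1\cdots t_k)^{1/k}$, with equality if $t_1=\dots=t_k$. In particular, $\E\|G_k\|/\sqrt d\to\kappa_k$.
\end{proposition}

\begin{proof}
Write $x_i=t_ie_1+\sqrt{1-t_i^2}\,y_i$, where $y_i$ is a unit vector orthogonal to $e_1$. We discard the centered term $G_k(e_1,\dots,e_1)\prod_it_i$. The real part of what remains is a field $X(y)$ with covariance $c_\K\Re\zeta(R_1,\dots,R_k)$, where $R_i=\langle y_i,y_i'\rangle$ and
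\[
\zeta(R_1,\dots,R_k)=\prod_{i=1}^k\big(t_i^2+(1-t_i^2)R_i\big)-\prod_{i=1}^kt_i^2.
\]
This field has a Lipschitz constant of order $\sqrt d$ in $L^2$. Hence its maximum is approximated by its low-temperature free energy, uniformly in $d$.

\medskip\noindent\emph{Step 1: the real case.} Let $N=k(d-1)$ and $s\ge0$. The Hopf formula of \cite[Theorem~1.1]{CM}, for $k$ spherical species of equal sizes and with the infimum performed species by species, reads
\begin{equation}\label{e.hopf}
\lim_{N\to\infty}-\frac1N\E\log\int e^{\sqrt{2sN}X(y)-sN\zeta(1,\dots,1)}\,\mathrm dy
=\sup_{p_1,\dots,p_k}\Big\{s\int_0^1\zeta\big(p_1(u),\dots,p_k(u)\big)\,\mathrm du-\frac1k\sum_iI(p_i)\Big\}.
\end{equation}
Here $\mathrm dy$ is the uniform probability measure, and the $p_i$ are bounded, nonnegative, nondecreasing paths. The functional $I$ is the convex dual of the cascade transform of the sphere; it depends on neither $k$ nor $\zeta$.

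We compare with the one-species model with covariance function $\zeta_*(r)=\zeta(r,\dots,r)$, as in \cite[Proposition~9.3]{CIM}. Taking all $p_i$ equal shows that \eqref{e.hopf} is at least its one-species analogue. If the $t_i$ are all equal, then the arithmetic--geometric mean inequality gives $\zeta(p_1,\dots,p_k)\le k^{-1}\sum_i\zeta_*(p_i)$, and the two quantities coincide. Letting $s\to\infty$, we see that the limit of $m_d(t)/\sqrt d$ exists and is at most $\sqrt k\,\GS(\zeta_*)$, with equality if the $t_i$ are all equal.

It remains to check that $\GS(\zeta_*)\le\GS(\xi_{k,\bar t})$. The geometric mean is superadditive, so
\[
\prod_i\big(r+(1-r)t_i^2\big)\ge\big(r+(1-r)\bar t^{\,2}\big)^k\qquad(0\le r\le1),
\]
with equality at $r=1$. Therefore $\zeta_*(1)-\zeta_*(r)\le\xi_{k,\bar t}(1)-\xi_{k,\bar t}(r)$ and $\zeta_*'(1)\le\xi_{k,\bar t}'(1)$. For $\phi$ as in \eqref{e.GS}, let $\alpha$ be the nonnegative measure with $\alpha([0,r])=-\phi'(r)$. Integrating by parts gives
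\[
\xi'(0)\phi(0)+\int_0^1\xi''\phi=\xi'(1)\phi(1)+\int\big(\xi(1)-\xi(r)\big)\,\alpha(\mathrm dr),
\]
and the claim follows.

\medskip\noindent\emph{Step 2: the complex case.} Since $m_d(t)$ is nondecreasing in $d$, we may assume that $d-1=mN$ with $m$ fixed. On the product of $k$ unit spheres of $\C^{mN}$, consider the fields $X^{\C}$ and $X^{\R}$ with covariances
\[
\tfrac12\Re\zeta(R_1,\dots,R_k)\qquad\text{and}\qquad\tfrac12\zeta(\Re R_1,\dots,\Re R_k).
\]
The second is the real field in dimension $2mN$, divided by $\sqrt2$. So $\E\max X^\R/\sqrt d$ converges to the limit found in Step~1.

Let $S_m$ be the set of $y$ such that, in every $y_i$, each of the $N$ consecutive groups of $m$ coordinates has norm $N^{-1/2}$. Both fields are unitarily invariant in law, so their maximizers can be chosen uniformly distributed. A uniform point is at mean square distance $O(1/m)$ from $S_m$. Restricting either field to $S_m$ thus changes its expected maximum by at most $C\sqrt{d/m}$.

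On $S_m$, both fields define vector spin glasses with $N$ independent bounded spins in $\R^{2mk}$. Their covariances are polynomials in the overlap matrix, and their variances are constant. By \cite[Theorem~1.1]{CHI}, the free energy of such a model converges. The limit is expressed through the law of one spin and a Hamilton--Jacobi equation that involves the covariance function only on symmetric positive semidefinite matrices. When the overlap matrix is symmetric, every $R_i$ is real, so our two covariance functions agree. The two models therefore have the same limit free energy at every temperature, and the same limit ground state energy. Letting $m\to\infty$ concludes this step.

Finally, $\E\|G_k\|=m_{d+1}(0)$, which gives the last assertion.
\end{proof}

\section{Order of magnitude and concentration}\label{s.order}

In Sections~\ref{s.order}--\ref{s.proof}, we allow a vertex $v$ to have $k_v\ge1$ physical legs, so that $T_v\in(\K^d)^{\otimes k_v}\otimes H_v$. The argument $x_v$ is then a tensor product of $k_v$ unit vectors. The definitions \eqref{e.psi} and \eqref{e.w} are unchanged. Constants depend only on $K=\sum_vk_v$.

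\begin{lemma}\label{l.moments}
For every $x$ and $m\ge2$, we have
\begin{equation}\label{e.moments}
\|\psi(x)\|_{L^m}\le C\sum_\cP(m/d)^{|\cP|/2}\,w(\cP).
\end{equation}
Consequently, $\big\|\|\psi\|\big\|_{L^2}\le Cw_*$.
\end{lemma}

\begin{proof}
The vectors $T_v(x_v)$ are independent standard Gaussians. Thus $\psi(x)$ is a chaos whose coefficient tensor $A$ is the product over $e$ of the unit vectors $q_e^{-1/2}\sum_ie_i\otimes e_i$. We claim that
\begin{equation}\label{e.Anorm}
\|A\|_\cP\le\prod_{e\in\cut(\cP)}q_e^{-1/2}.
\end{equation}
Pair $A$ with one unit tensor for each block. A bond inside a block contracts that tensor with a unit vector, which does not increase its norm. Apart from the factor in \eqref{e.Anorm}, the remaining bonds contract different tensors with each other. Contracting two tensors along all their common indices is a matrix product, and $\|MM'\|_F\le\|M\|_F\|M'\|_F$. This proves \eqref{e.Anorm}, and \eqref{e.latala} gives \eqref{e.moments}. By \eqref{e.net} with $\delta=1/(2K)$, we have
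$\big\|\|\psi\|\big\|_{L^2}\le2|\cN_\delta|^{1/(2d)}\|\psi(x)\|_{L^{2d}}\le Cw_*$.
\end{proof}

For $S\subseteq V$, let $N_S$ be the supremum of the modulus of \eqref{e.psi} when, for each $v\in S$, the vector $T_v(x_v)$ is replaced by an arbitrary unit vector of $H_v$. We say that the vertices of $S$ are \emph{open}. We have $N_\emptyset=\|\psi\|$ and, by \eqref{e.Anorm}, $N_V\le\prod_eq_e^{-1/2}$. We write $\E_v$ for the expectation over $T_v$ alone.

\begin{lemma}[Opening a vertex]\label{l.open}
For $v\notin S$, we have $\E_vN_S\ge\frac12\sqrt d\,N_{S\cup\{v\}}$, whatever the values of the other tensors. Consequently,
\begin{equation}\label{e.open}
\|N_S\|_{L^2}\le Cd^{-|S|/2}w_*.
\end{equation}
\end{lemma}

\begin{proof}
Fix an optimal choice of the vectors at all vertices other than $v$ in the definition of $N_{S\cup\{v\}}$. Their contraction is a vector $y\in H_v$ of norm $N_{S\cup\{v\}}$, which does not depend on $T_v$. Hence
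\[
\E_vN_S\ge\E_v\sup_{x_v}|T_v(x_v)\cdot y|=|y|\,\E\|G_{k_v}\|\ge\tfrac12\sqrt d\,|y|.
\]
Iterating and using Jensen's inequality and Lemma~\ref{l.moments} gives \eqref{e.open}.
\end{proof}

For $B\subseteq V$, let $\psi_B$ be the state of the network induced on $B$.

\begin{lemma}[Cutting bonds]\label{l.cut}
For every partition $\cP$,
\[
\E\|\psi\|\ge\prod_{e\in\cut(\cP)}q_e^{-1/2}\prod_{B\in\cP}\E\|\psi_B\|.
\]
\end{lemma}

\begin{proof}
Condition on those entries of the tensors whose indices on all bonds of $\cut(\cP)$ equal $1$. In \eqref{e.psi}, every term with $i_e\ne1$ for some $e\in\cut(\cP)$ has conditional mean zero. The conditional mean of $\psi$ is thus $\prod_{e\in\cut(\cP)}q_e^{-1/2}$ times a tensor product of independent copies of the $\psi_B$. The injective norm of this product is the product of the injective norms. We conclude by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(1)]
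The upper bound is in Lemma~\ref{l.moments}. For fixed $x$, we have $\E|\psi_B(x)|^2=1$ and $\E|\psi_B(x)|^4\le C$, so $\E|\psi_B(x)|\ge C^{-1}$. If $y$ is the contraction of all vertices of $B$ but one, then $\E|y|\ge\E|\psi_B(x)|$. Lemma~\ref{l.open} therefore gives $\E\|\psi_B\|\ge C^{-1}\sqrt d$, and Lemma~\ref{l.cut} gives the lower bound.

As a function of $T_v$, the norm $\|\psi\|$ is $N_{\{v\}}$-Lipschitz. The Gaussian Poincar\'e inequality and \eqref{e.open} yield $\Var\|\psi\|\le\sum_v\E N_{\{v\}}^2\le Cw_*^2/d$.

Finally, let all $k_v$ be $1$. Then $\E|\psi|^2=d^n$. Given the tensors other than $T_v$, the variable $|\psi|^2$ is a sum of $d$ independent terms, indexed by the physical leg of $v$. Each term is a sum of $d^{n-1}$ variables of the form $|\psi(x)|^2$, so its second moment is at most $Cd^{2n-2}$. The Efron--Stein inequality gives $\Var|\psi|^2\le Cd^{2n-1}$.
\end{proof}

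\section{Merging two vertices}\label{s.merge}

Let $u\ne v$ be two vertices. The \emph{merged network} has, in place of $u$ and $v$, a single vertex carrying a new standard Gaussian tensor. This vertex has $k_u+k_v$ physical legs, and its bond with any other vertex $a$ has dimension $q_{ua}q_{va}$. We denote the resulting state by $\psi'$. Partitions of the merged network correspond to partitions of $V$ that do not separate $u$ from $v$, and have the same weights.

\begin{proposition}\label{p.merge}
Let $w_{uv}$ be the largest weight of a partition that separates $u$ from $v$, and set $\eta=q_{uv}^{-1/2}+w_{uv}/w_*$. For every $\delta\in(0,1/K)$,
\[
\big|\E\|\psi\|-\E\|\psi'\|\big|\le\big(C\delta+C_\delta\sqrt\eta\big)w_*.
\]
\end{proposition}

\begin{proof}
Write $q=q_{uv}$. Let $H_u'$ and $H_v'$ be the bond spaces of $u$ and $v$ without their common bond. Let $z(x)\in H_u'\otimes H_v'$ be the contraction of all the other vertices, including the normalizing factors of all bonds except $\{u,v\}$. We view $z(x)$ as a matrix. We also view $M(x)=x_u\otimes z(x)\otimes x_v$ as a matrix, whose rows are indexed by the legs of $u$ and columns by those of $v$. It has the same nonzero singular values as $z(x)$. Slicing $T_u$ and $T_v$ along their common bond, we have
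\begin{equation}\label{e.two}
\psi(x)=q^{-1/2}\sum_{i=1}^qg_i\cdot M(x)g_i',\qquad\psi'(x)=G\cdot M(x),
\end{equation}
where the $g_i$, the $g_i'$ and $G$ are independent standard Gaussians, independent of $M$.

\medskip\noindent\emph{Step 1: size of $M$.} Let $a=\sup_x\|z(x)\|_F$ and $b=\sup_x\|z(x)\|_\op$. The variable $a$ is the norm of the merged network with the new vertex open. The variable $b$ is $N_{\{u,v\}}$ for the network in which $q_{uv}$ is replaced by $1$. In that network, the largest weight is at most $\max(w_*,\sqrt q\,w_{uv})\le\sqrt q\,\eta w_*$. Two applications of \eqref{e.open} give
\begin{equation}\label{e.ab}
\|a\|_{L^2}\le\frac{Cw_*}{\sqrt d},\qquad\frac{\|b\|_{L^2}}{\sqrt q}\le\frac{C\eta w_*}d.
\end{equation}

\medskip\noindent\emph{Step 2: comparison.} Set
\[
\Delta=\max_{x,x'\in\cN_\delta}\Big|Q\big(M(x)-M(x')\big)-\|M(x)-M(x')\|_F^2\Big|.
\]
We apply \eqref{e.LM} conditionally on $M$, take a union bound and integrate the tail. With \eqref{e.ab} and $\eta\le2$, this yields
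\[
\E\Delta\le C_\delta\,\E\Big[\sqrt{d/q}\;ab+\frac dq\,b^2\Big]\le\frac{C_\delta\,\eta\,w_*^2}d.
\]
Given $M$ and $(g_i')$, the real parts of the two processes in \eqref{e.two} are centered Gaussian. By \eqref{e.cond}, the variances of their increments on $\cN_\delta$ differ by at most $\Delta$. Using \eqref{e.SF} in both directions, we get
\[
\Big|\E\max_{\cN_\delta}\Re\psi-\E\max_{\cN_\delta}\Re\psi'\Big|\le C_\delta\sqrt{d\,\E\Delta}\le C_\delta\sqrt\eta\,w_*.
\]
By \eqref{e.net} and Lemma~\ref{l.moments}, replacing each maximum with the injective norm costs at most $C\delta w_*$.
\end{proof}

\section{Proof of the main result}\label{s.proof}

We first treat the case in which no merging is needed.

\begin{proposition}\label{p.singletons}
If the partition into singletons is dominant, then $\E\|\psi\|/w_*\to\prod_{v}\kappa_{k_v}$.
\end{proposition}

\begin{proof}
The lower bound follows from Lemma~\ref{l.cut} and Proposition~\ref{p.single}. We turn to the upper bound.

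For $v\notin S$, define $N_S^v$ like $N_S$, but with $T_v(x_v)$ replaced by a single standard Gaussian vector $g\in H_v$ that does not depend on $x_v$. Let $\cY\subseteq H_v$ be the set of all possible contractions of the vertices other than $v$, with the vertices of $S$ open. Its radius is $N_{S\cup\{v\}}$. By \eqref{e.chevet},
\begin{equation}\label{e.step}
\E N_S\le\sqrt{1+\eps}\;\E\|G_{k_v}\|\;\E N_{S\cup\{v\}}+\sqrt{1+\eps^{-1}}\;\E N_S^v.
\end{equation}
We claim that
\begin{equation}\label{e.error}
\E N_S^v=o\big(d^{-|S|/2}w_*\big).
\end{equation}
Given this, we iterate \eqref{e.step}, opening one vertex at a time. Since $N_V\le\prod_eq_e^{-1/2}=d^{-n/2}w_*$ for large $d$, we obtain
\[
\E\|\psi\|\le(1+\eps)^{n/2}\,w_*\prod_v\frac{\E\|G_{k_v}\|}{\sqrt d}+o(w_*).
\]
Proposition~\ref{p.single} then concludes the proof.

The proof of Lemma~\ref{l.open} applies to $N_S^v$, so it suffices to prove \eqref{e.error} for $S=\emptyset$. Fix $x$, and let $Z$ be the value of \eqref{e.psi} with $g$ in place of $T_v(x_v)$. Its law is that of $\psi(x)$. Given $g$, it is a chaos of degree $n-1$ whose law does not depend on $x$. Fix $\delta\in(0,1)$ and set $m=\delta d$. The net bound \eqref{e.net} and hypercontractivity, both applied conditionally on $g$, give for large $d$
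\[
\E N_\emptyset^v\le C\,\E\Big[\E\big[|Z|^{2d}\mid g\big]^{1/(2d)}\Big]\le C\delta^{-(n-1)/2}\,\E\Big[\E\big[|Z|^m\mid g\big]^{1/m}\Big]\le C\delta^{-(n-1)/2}\|Z\|_{L^m}.
\]
By \eqref{e.moments} and dominance, $\|Z\|_{L^m}\le C\delta^{n/2}w_*+o(w_*)$. Hence $\limsup\E N_\emptyset^v/w_*\le C\sqrt\delta$, and we let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(2)]
We show, by induction on the number of vertices, that
\begin{equation}\label{e.induct}
\frac{\E\|\psi\|}{w_*}\longrightarrow\prod_{B\in\cP_*}\kappa_{k(B)},\qquad\text{where }k(B)=\sum_{v\in B}k_v.
\end{equation}
If all blocks of $\cP_*$ are singletons, this is Proposition~\ref{p.singletons}. Otherwise, let $u$ belong to a block $B$ with $|B|\ge2$. Splitting $u$ off from $B$ multiplies the weight by $\sqrt d\prod_{v\in B\setminus\{u\}}q_{uv}^{-1/2}$, which tends to $0$ by dominance. Every subsequence thus has a further subsequence along which $q_{uv}\to\infty$ for some fixed $v\in B\setminus\{u\}$. Dominance also gives $w_{uv}=o(w_*)$. By Proposition~\ref{p.merge}, merging $u$ and $v$ changes $\E\|\psi\|$ by $o(w_*)$ along this subsequence. In the merged network, the image of $\cP_*$ is dominant, with the same weight and the same numbers $k(B)$. The induction hypothesis proves \eqref{e.induct}.

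Convergence in $L^2$ and formula \eqref{e.main} now follow from part (1).
\end{proof}

We close this section by justifying Remark~\ref{r.phases}. The argument is classical; see \cite{Nar}.

\begin{lemma}\label{l.phases}
For all but at most $n-1$ values of $a>0$, the function $\cP\mapsto a|\cP|-c(\cP)$ has a unique maximizer. In the setting of Remark~\ref{r.phases}, a unique maximizer is dominant.
\end{lemma}

\begin{proof}
Let $\cP\wedge\cP'$ be the coarsest common refinement of two partitions, and $\cP\vee\cP'$ their finest common coarsening. We have
\[
|\cP\wedge\cP'|+|\cP\vee\cP'|\ge|\cP|+|\cP'|,\qquad c(\cP\wedge\cP')+c(\cP\vee\cP')\le c(\cP)+c(\cP').
\]
The first inequality is the semimodularity of the partition lattice, and the second can be checked edge by edge. If $\cP\ne\cP'$ are maximizers, then so are $\cP\wedge\cP'$ and $\cP\vee\cP'$, and these have different numbers of blocks. Hence $a$ is a break point of the convex function $a\mapsto\max_\cP(a|\cP|-c(\cP))$. Its slopes lie in $\{1,\dots,n\}$, so it has at most $n-1$ break points. The last assertion holds because $w(\cP)^2=q^{a|\cP|-c(\cP)+o(1)}$.
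\end{proof}

\section{Matrix product states}\label{s.mps}

We now prove Theorem~\ref{t.mps}. A partition of the cycle into $j\ge2$ blocks cuts at least $j$ edges, so its weight is at most $(d/q)^{j/2}$, with equality for $j=n$. The one-block partition has weight $\sqrt d$. It is therefore dominant if $\gamma=0$, while the partition into singletons is dominant if $\gamma=\infty$. These two cases follow from Theorem~\ref{t.main}.

From now on, $0<\gamma<\infty$, and constants may depend on $n$ and $\gamma$. We have $q=o(d)$ and $(d/q)^{n/2}\sim\sqrt{\gamma d}$. By Theorem~\ref{t.main}(1), it suffices to bound $\|\psi\|$ from below in expectation and from above in probability. We set
\[
\theta=\sqrt{q/d},\qquad z(x)=q^{-(n-1)/2}A_2(x_2)\cdots A_{n-1}(x_{n-1}),\qquad M(x)=x_1\otimes z(x)\otimes x_n.
\]
Then $\psi(x)=q^{-1/2}\tr(A_1zA_n)$ has the form \eqref{e.two}, where the $g_i$ are slices of $T_1$ and the $g_i'$ are slices of $T_n$. We write $\hat x=x_1\otimes\cdots\otimes x_n$.

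\subsection{Singular values}

Let $B_r$ be the supremum of $|A_i(x_i)\cdot Y|$ over $i$, unit vectors $x_i$, and matrices $Y$ of rank at most $r$ with $\|Y\|_F=1$. If $P$ is an orthogonal projection of rank at most $r$, then $\|PA_i(x_i)\|_F$ and $\|A_i(x_i)P\|_F$ are at most $B_r$. Also, $\sigma_r(A_i(x_i))\le B_r/\sqrt r$.

\begin{lemma}\label{l.z}
For every fixed $r$, the following bounds hold with probability tending to one, uniformly in $x$ and $x'$, with a constant $C$ that does not depend on $r$:
\begin{gather}
B_r\le(1+o(1))\sqrt d,\qquad\|z(x)\|_\op\le C\theta,\qquad\sigma_{nr}(z(x))\le C\theta/\sqrt r,\label{e.sing}\\
\langle M(x),M(x')\rangle=\langle\hat x,\hat x'\rangle+o(1),\qquad\|z(x)\|_4^2=o(\theta).\label{e.gram}
\end{gather}
\end{lemma}

\begin{proof}
The set $\cY$ of matrices in the definition of $B_r$ satisfies $\ell(\cY)\le C\sqrt{rq}=o(\sqrt d)$. The bound on $B_r$ follows from \eqref{e.chevet} and Gaussian concentration. The other two bounds in \eqref{e.sing} follow from the inequality $\sigma_{i+j-1}(XY)\le\sigma_i(X)\sigma_j(Y)$, since $d^{n-2}/q^{n-1}\sim\gamma\theta^2$.

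Set $z_1=q^{-1/2}\mathrm{Id}$ and $z_j=q^{-1/2}z_{j-1}A_j(x_j)$, so that $z=z_{n-1}$. We show by induction on $j\le n-1$ that, uniformly,
\[
\langle z_j(x),z_j(x')\rangle=\prod_{i=2}^j\langle x_i,x_i'\rangle+o(1).
\]
This is clear for $j=1$. Let $2\le j\le n-1$ and $b=\sup_x\|z_{j-1}(x)\|_\op$. By the bound on $B_1$,
\[
\frac{d\,b^2}q\le C\,\frac{d^{j-1}}{q^j}\le C\Big(\frac qd\Big)^{n-j}=o(1).
\]
The columns of $z_j(x)$ are $q^{-1/2}(z_{j-1}(x)\otimes x_j)\tilde g_i$, where the $\tilde g_i$ are the slices of $T_j$ along its second bond. We apply \eqref{e.LM} with $s$ of order $d$, conditionally on $z_{j-1}$, and use polarization. On a net of fixed small mesh, this gives
\[
\big|\langle z_j(x),z_j(x')\rangle-\langle z_{j-1}(x),z_{j-1}(x')\rangle\langle x_j,x_j'\rangle\big|\le C\big(\sqrt{d/q}\;b+d\,b^2/q\big)=o(1).
\]
The expression inside the modulus is linear or antilinear in each vector, so the bound extends to all $x,x'$ by \eqref{e.net}. This completes the induction and proves the first part of \eqref{e.gram}.

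Finally, $\|z\|_4^4\le nr\|z\|_\op^4+\sigma_{nr}(z)^2\|z\|_F^2\le Cr\theta^4+C\theta^2/r$. Since $\theta\to0$ and $r$ is arbitrary, the second part of \eqref{e.gram} follows.
\end{proof}

\subsection{Lower bound}

For $t\in[0,1]$, let $S_t$ be the set of $x$ with $\langle x_i,e_1\rangle=t$ for every $i$. We first show that
\begin{equation}\label{e.band}
\E\sup_{x\in S_t}\Re\psi(x)\ge\big(\Lambda_n(t)-o(1)\big)\sqrt d.
\end{equation}
Take a $\delta$-net of $S_t$ of cardinality at most $e^{C_\delta d}$. By \eqref{e.gram} and the lower bound in \eqref{e.LM}, with probability tending to one, all pairs of points of this net satisfy
\[
Q\big(M(x)-M(x')\big)\ge\|M(x)-M(x')\|_F^2-C_\delta\sqrt{d/q}\;o(\theta)=|\hat x-\hat x'|^2-o(1).
\]
This event is determined by $T_2,\dots,T_n$. On it, \eqref{e.cond} and \eqref{e.SF} show that the conditional expectation of the maximum of $\Re\psi$ over the net is at least
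\[
m_d(t,\dots,t)-C\delta\sqrt d-o(\sqrt d).
\]
Outside this event, the conditional expectation is nonnegative. Proposition~\ref{p.single} yields \eqref{e.band}.

Now condition on those entries of the $T_i$ whose two bond indices are either both equal to $1$ or both different from $1$. The only terms of the trace with a nonzero conditional mean are those in which all indices equal $1$, or none does. The conditional mean of $\psi$ is thus
\[
q^{-n/2}h_1\otimes\cdots\otimes h_n+(1-1/q)^{n/2}\,\tilde\psi.
\]
Here the $h_i\in\K^d$ are standard Gaussian, $\tilde\psi$ is a matrix product state with bond dimension $q-1$, and all of them are independent. By the rotation invariance of $\tilde\psi$, we may replace each $h_i$ with $|h_i|e_1$. Moreover, $q^{-n/2}\prod_i\E|h_i|\sim\sqrt{\gamma d}$. Using Jensen's inequality, restricting to $S_t$, and applying \eqref{e.band} to $\tilde\psi$, we obtain
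\[
\E\|\psi\|\ge\big(\sqrt\gamma\,t^n+\Lambda_n(t)-o(1)\big)\sqrt d.
\]
We then take the supremum over $t$.

\subsection{Upper bound}

We will use the following consequence of Proposition~\ref{p.single}.

\begin{lemma}\label{l.spike}
Uniformly over orthogonal projections $\Pi_1,\dots,\Pi_n$ of $\K^d$ with ranks between $1$ and a given quantity $o(d)$,
\[
\E\sup_x\Big\{\Re G_n(x)+\sqrt{\gamma d}\prod_{i=1}^n|\Pi_ix_i|\Big\}\le\big(L(\gamma)+o(1)\big)\sqrt d.
\]
\end{lemma}

\begin{proof}
Fix $\delta>0$. Write $x_i=\cos\varphi_i\,f_i+\sin\varphi_i\,f_i'$ with $\varphi_i\in[0,\pi/2]$, where $f_i$ and $f_i'$ are unit vectors in the range and in the kernel of $\Pi_i$. Replace $f_i$ by a point of a $\delta$-net of the unit sphere of the range, and $\varphi_i$ by a point of a $\delta$-grid. This changes the supremum by at most $C\delta(\|G_n\|+\sqrt d)$.

There are $e^{o(d)}$ choices of $(f_i,\varphi_i)_i$. For each of them, the supremum over the $f_i'$ is a $1$-Lipschitz function of $G_n$. Writing $t_i=\cos\varphi_i$, its mean is at most
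\[
m_d(t)+\sqrt{\gamma d}\,\bar t^{\,n}\le\big(L(\gamma)+o(1)\big)\sqrt d,
\]
by rotation invariance and Proposition~\ref{p.single}. By Gaussian concentration, maximizing over the choices adds $o(\sqrt d)$. We then let $\delta\to0$.
\end{proof}

Fix $\delta>0$, and then $\eps>0$ small in terms of $\delta$. Set $\rho=n\lceil\eps^{-2}\rceil$. Let $\mathcal O$ be a deterministic $\eps$-net, in operator norm, of the orthogonal projections of $\K^q$ of rank $\rho$, with $|\mathcal O|\le e^{C_\eps q}$. For $\omega=(P_1,\dots,P_{n-1})\in\mathcal O^{n-1}$, consider the linear maps
\[
x_1\mapsto A_1(x_1)P_1\qquad\text{and}\qquad x_i\mapsto P_{i-1}A_i(x_i)\quad(2\le i\le n).
\]
They have rank at most $\rho q=o(d)$ and norm at most $B_\rho$. Let $\Pi_i^\omega$ be the projection onto the orthogonal complement of the kernel of the $i$-th map. We define
\begin{gather*}
b_\omega(x)=\sqrt{\gamma d}\prod_{i=1}^n|\Pi_i^\omega x_i|,\qquad X_\omega(x)=\Re q^{-1/2}\tr\big(A_1(x_1)(\mathrm{Id}-P_1)z(x)A_n(x_n)\big),\\
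\cX_\omega=\big\{x\in\cN_\delta:\ \|(\mathrm{Id}-P_1)z(x)\|_\op\le C_0\,\eps\theta\big\},
\end{gather*}
where $C_0$ is a large constant depending only on $n$ and $\gamma$.

\medskip\noindent\emph{Step 1: extracting the spike.} We claim that, with probability tending to one,
\begin{equation}\label{e.extract}
\max_{x\in\cN_\delta}\Re\psi(x)\le\max_\omega\max_{x\in\cX_\omega}\big\{X_\omega(x)+b_\omega(x)\big\}+C\eps\sqrt d.
\end{equation}
We work on the event \eqref{e.sing}, for the finitely many values of $r$ used below. Fix $x\in\cN_\delta$ and write $A_i=A_i(x_i)$. Choose $P_1\in\mathcal O$ within $\eps$ of the projection onto the first $\rho$ left singular vectors of $z(x)$. By \eqref{e.sing}, we have $\|(\mathrm{Id}-P_1)z(x)\|_\op\le C_0\eps\theta$.

Set $\tilde P_1=P_1$. For $2\le i\le n-1$, choose a projection $\tilde P_i$ of rank $\rho$ such that $\tilde P_{i-1}A_i=\tilde P_{i-1}A_i\tilde P_i$. Then
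\[
|\tr(A_1P_1A_2\cdots A_n)|\le\|A_1P_1\|_F\prod_{i=2}^n\|\tilde P_{i-1}A_i\|_F.
\]
Replace each $\tilde P_i$ by some $P_i\in\mathcal O$ within distance $\eps$. Since $\tilde P_i-P_i$ has rank at most $2\rho$, each factor changes by at most $\eps B_{2\rho}$. After this replacement, the $i$-th factor is at most $B_\rho|\Pi_i^\omega x_i|$. Using \eqref{e.sing} and $(d/q)^{n/2}\sim\sqrt{\gamma d}$, we get
\[
q^{-n/2}|\tr(A_1P_1A_2\cdots A_n)|\le b_\omega(x)+C\eps\sqrt d.
\]
The remaining part of $\Re\psi(x)$ is $X_\omega(x)$, and \eqref{e.extract} follows.

\medskip\noindent\emph{Step 2: the remainder is dominated by a Gaussian tensor.} Let $M_\omega(x)=x_1\otimes(\mathrm{Id}-P_1)z(x)\otimes x_n$. For $x\in\cX_\omega$, we have $\|M_\omega(x)\|_\op\le C_0\eps\theta$. A projection does not increase the Frobenius norm, so \eqref{e.gram} gives
\[
\|M_\omega(x)-M_\omega(x')\|_F^2\le|\hat x-\hat x'|^2+o(1),\qquad\|M_\omega(x)\|_F^2\le1+o(1).
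\]
These matrices and the sets $\cX_\omega$ do not depend on $T_n$. There are at most $e^{C_\delta d}$ triples $(\omega,x,x')$ for large $d$, because $q=o(d)$. By \eqref{e.LM}, with probability tending to one, for all $\omega$ and all $x,x'\in\cX_\omega$,
\begin{equation}\label{e.good}
Q\big(M_\omega(x)-M_\omega(x')\big)\le|\hat x-\hat x'|^2+C_\delta\eps,\qquad Q(M_\omega(x))\le2.
\end{equation}
This event is determined by $T_2,\dots,T_n$.

Fix $\omega$, and condition on $T_2,\dots,T_n$ and on $A_1(\cdot)P_1$. This determines $b_\omega$ and $\cX_\omega$. The process $X_\omega$ depends on $T_1$ only through $A_1(\cdot)(\mathrm{Id}-P_1)$, which is independent of the conditioning. It is therefore centered Gaussian, with increments given by \eqref{e.cond}. On the event \eqref{e.good}, inequality \eqref{e.SF} and Lemma~\ref{l.spike} bound the conditional mean of $\max_{\cX_\omega}(X_\omega+b_\omega)$ by
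\[
\big(L(\gamma)+C_\delta\sqrt\eps+o(1)\big)\sqrt d.
\]
By Gaussian concentration, the maximum exceeds this bound by $\eps\sqrt d$ with conditional probability at most $e^{-\eps^2d/4}$. As there are only $e^{o(d)}$ choices of $\omega$, a union bound applies.

Combining this with \eqref{e.extract} and \eqref{e.net}, we obtain that, with probability tending to one,
\[
(1-n\delta)\|\psi\|\le\big(L(\gamma)+C_\delta\sqrt\eps\big)\sqrt d.
\]
Letting $\eps\to0$ and then $\delta\to0$ completes the proof of Theorem~\ref{t.mps}. \qed

\end{document}
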